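\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\def\CM{\mathcal M}
\def\CT{\mathcal T}
\def\IZ{\mathbb Z}
\def\IR{\mathbb R}
\def\Sg{\Sigma}
\def\Sp{\operatorname{Sp}}

\title{Lefschetz Fibrations with One Singular Fiber, without Gauge Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
ABSTRACT: Korkmaz and Ozbagci determined the fiber and base genera of the
relatively minimal Lefschetz fibrations with exactly one singular fiber. The
hard step, that a Dehn twist is not a commutator, has rested on
Seiberg--Witten theory. We prove their theorem without it. The inequality
that takes its place says that multiplying the Fenchel--Nielsen coordinates
of a hyperbolic surface by $k\geq 1$ multiplies the length of each closed
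geodesic by at most $k$.
\end{quote}

\section{Introduction}

Monodromy turns the existence of a Lefschetz fibration into an equation in a
mapping class group. When there is one singular fiber, the equation asks for
a Dehn twist to be a product of commutators, one for each handle of the base.

Among the relatively minimal genus $g$ Lefschetz fibrations over a closed
surface of genus $h$ that are not surface bundles, let $N(g,h)$ be the least
number of singular fibers. We give a new proof of the main theorem of
\cite{ko}.

\begin{thm}[Korkmaz--Ozbagci] \label{thm1}
The equality $N(g,h)=1$ holds exactly when $g\geq 3$ and $h\geq 2$.
\end{thm}

Write $\CM_g$ for the mapping class group of the closed oriented surface
$\Sg_g$, and $t_a$ for the right Dehn twist about a simple closed curve $a$.
We call $a$ essential if it bounds no disc. Theorem \ref{thm1} follows
quickly from the next statement, which is also in \cite{ko}.

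\begin{thm} \label{thm2}
If $g\geq 3$ and $a$ is essential, then $t_a$ is a product of two
commutators in $\CM_g$, but it is not a commutator.
\end{thm}

The difficulty lies in the last clause. The proof in \cite{ko} quotes
inequalities of Stipsicz \cite{s}. Later arguments, up to the recent one of
Baykur and Hirose \cite{bh} for handlebody groups, likewise play a signature
calculation against a lower bound for $c_1^2$; see \cite{ek,li}. That bound
comes from a symplectic structure on the total space, together with the work
of Taubes and Liu on Seiberg--Witten invariants and pseudoholomorphic curves.

Our proof takes place on the fiber. Beyond standard facts about surfaces it
uses two classical results, neither of which is an inequality: Wolpert's
formula $\omega=\sum d\ell_i\wedge d\tau_i$, and the fact that
$H^2(\CM_g;\IR)$ is spanned by the signature class. We construct a central
extension of $\CM_g$ in which right Dehn twists never lower a certain height
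coordinate. The lantern relation shows that if $t_a$ were a commutator, then
some commutator in this extension, and all its conjugates, would raise the
height by a definite amount. A short computation shows that this cannot
happen.

\section{Definitions and Proofs}

\begin{df}
A Lefschetz fibration of genus $g$ is a smooth map from a closed, connected,
oriented $4$-manifold onto $\Sg_h$ with regular fiber $\Sg_g$, such that each
fiber has at most one critical point and the map is $z_1^2+z_2^2$ in oriented
complex charts at each critical point. It is relatively minimal if its fibers
contain no spheres of square $-1$.
\end{df}

We compose from right to left and put $[x,y]=xyx^{-1}y^{-1}$. A fibration
over $\Sg_h$ with one singular fiber, whose vanishing cycle is $a$, expresses
$t_a$ as a product of $h$ commutators. For $g\geq 2$ every such expression
comes from a fibration. The fibration is relatively minimal exactly when $a$
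is essential. See \cite{gs} for this dictionary, and \cite{fm} for the
standard facts about mapping class groups and hyperbolic surfaces used below.
Until the proof of Theorem \ref{thm1}, we assume that $g\geq 3$ and that all
curves are simple, closed and essential.

We begin with the lantern construction of \cite{ko}, carried out in an
arbitrary central extension of $\CM_g$. A commutator of lifts does not depend
on which lifts are chosen. Call a family of lifts $\bar t_\gamma$ of the
twists $t_\gamma$ \emph{natural} if
$\bar f\,\bar t_\gamma\bar f^{-1}=\bar t_{f(\gamma)}$ for every curve
$\gamma$ and every lift $\bar f$ of every $f\in\CM_g$.

\begin{lemma} \label{lantern}
Every curve $a$ is a boundary component of an essential four-holed sphere
in $\Sg_g$ with lantern relation
$t_{b_1}t_{b_2}t_{b_3}=t_at_{a_1}t_{a_2}t_{a_3}$, for which there are
$x_1,y_1,x_2,y_2\in\CM_g$ with the following property. If natural lifts to a
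central extension satisfy
\[
\bar t_{b_1}\bar t_{b_2}\bar t_{b_3}
=\zeta\,\bar t_a\bar t_{a_1}\bar t_{a_2}\bar t_{a_3}
\]
with $\zeta$ central, then
$[\bar x_1,\bar y_1][\bar x_2,\bar y_2]=\zeta\,\bar t_a$.
\end{lemma}

\begin{proof}
Take a four-holed sphere with boundary $a,a_1,a_2,a_3$ and lantern curves
$b_1,b_2,b_3$. Number the $a_j$ so that $b_i$ separates $\{a,a_{i+1}\}$ from
$\{a_i,a_{i+2}\}$, with indices mod $3$. To make $a$ nonseparating, glue a
connected surface $R$ of genus $g-3$ to all four boundary circles. To make
$a$ cut off genus $p$, where $1\leq p\leq g/2$, glue a one-holed surface of
genus $p$ to $a$ and a connected surface $R$ of genus $g-p-2$ to
$a_1,a_2,a_3$. This realizes every topological type of $a$.

The complement of $a_i\cup b_i$ is connected, because the two pairs of pants
bounded by $b_i$ remain attached to $R$ along $a_{i+1}$ and $a_{i+2}$. So we
can choose $y_1,y_2\in\CM_g$ with $y_1(a_1)=b_2$, $y_1(b_1)=a_2$ and
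$y_2(b_3)=a_3$. Put $x_1=t_{b_1}t_{a_1}^{-1}$ and $x_2=t_{b_3}$. Naturality
gives
\[
[\bar x_1,\bar y_1][\bar x_2,\bar y_2]=
\bar t_{b_1}\bar t_{a_1}^{-1}\,\bar t_{b_2}\bar t_{a_2}^{-1}\,
\bar t_{b_3}\bar t_{a_3}^{-1}.
\]
It also shows that lifts of twists about disjoint curves commute, so the
right side is $\zeta\,\bar t_a$.
\end{proof}

We shall use two central extensions, both of the following form. If a group
acts on a nonempty set $\Omega$, then the pairs $(f,S)$, with $f$ in the
group and $S\colon\Omega\to\IR$, act on $\Omega\times\IR$ by
$(X,r)\mapsto(fX,\,r+S(X))$. They multiply by the rule
\[
(f,S)(f',S')=(ff',\,S\circ f'+S').
\]
For a constant $c$, the pair $z^c=(1,c)$ is central. Put
$\delta(f,S)=\inf S$. Then $\delta(vw)\geq\delta(v)+\delta(w)$.

\begin{lemma} \label{height}
Let $G$ be a group of such pairs on which $\delta$ is finite, and let
$\epsilon>0$. If $\delta\geq\epsilon$ on the conjugacy class of $w\in G$,
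then $w$ is not a commutator in $G$.
\end{lemma}

\begin{proof}
If $w=[x,y]$, then $xy^nx^{-1}=(wy)^n=w_0\cdots w_{n-1}y^n$, where
$w_i=y^iwy^{-i}$. Hence
\[
\delta(y^n)=\delta(x^{-1}w_0\cdots w_{n-1}y^nx)
\geq\delta(x^{-1})+n\epsilon+\delta(y^n)+\delta(x),
\]
which is false for large $n$.
\end{proof}

For the first extension, let $\Omega$ be the Siegel upper half-space. The
universal cover of $\Sp(2g,\IR)$ is the group of pairs $(M,S)$, where
$M=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ is symplectic
and $S(Z)$ is a continuous branch of $\arg\det(CZ+D)$. Pulling it back by the
action on $H_1(\Sg_g)$ gives a central extension $\widetilde\CM_g$ of
$\CM_g$ with kernel $\{z^{2\pi m}:m\in\IZ\}$. The twist $t_\gamma$ acts on
homology as $I+N_\gamma$, where
$N_\gamma(v)=\pm\langle v,[\gamma]\rangle[\gamma]$. Lifting the path
$\exp(sN_\gamma)=I+sN_\gamma$, $0\leq s\leq 1$, from the identity defines
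natural lifts $\tilde t_\gamma$.

\begin{lemma} \label{sp}
The lifts $\tilde t_\gamma$ satisfy the lantern relation. If $t_a=[x,y]$ in
$\CM_g$, then $\tilde t_a=[\tilde x,\tilde y]$.
\end{lemma}

\begin{proof}
The seven lantern curves lie in a planar surface, so their algebraic
intersection numbers vanish, and the product of any two of their matrices
$N_\gamma$ is zero. The lantern relation therefore gives
$\sum N_{b_i}=N_a+\sum N_{a_i}$. Exponentiating these commuting matrices in
the universal cover proves the first claim.

Since $N_\gamma$ has rank at most one, the value of $\det(CZ+D)$ for
$I+sN_\gamma$ is an affine function of $s$. It traces a segment that starts
at $1$ and misses $0$, so its argument changes by less than $\pi$. Thus
$\delta(\tilde t_\gamma^{\pm1})\geq-\pi$. As twists generate $\CM_g$, it
follows that $\delta$ is finite on $\widetilde\CM_g$. Now write
$[\tilde x,\tilde y]=z^{2\pi m}\tilde t_a$. If $m>0$, then $\delta\geq\pi$ on
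the conjugacy class of $[\tilde x,\tilde y]$. If $m<0$, the same holds for
its inverse $[\tilde y,\tilde x]$. Lemma \ref{height} forces $m=0$.
\end{proof}

The next proposition is the form in which we use the computation of $H^2$.

\begin{prop}[Harer, Meyer] \label{h2}
If a relation $\prod_i[u_i,v_i]=1$ in $\CM_g$ holds for lifts to
$\widetilde\CM_g$, then it holds for lifts to every central extension of
$\CM_g$ by $\IR$.
\end{prop}

\begin{proof}
The relation defines a homomorphism from a closed surface group to $\CM_g$,
and hence a class $\beta\in H_2(\CM_g;\IZ)$. In a central extension, the
product of the commutators of the lifts is, up to sign, the value of the
extension class on $\beta$. For $g\geq3$ the space $H^2(\CM_g;\IR)$ is
one-dimensional (\cite{h}; see \cite{ks} for a proof including $g=3,4$).
The class of $\widetilde\CM_g$ spans it. Indeed, this class is, up to
normalization, the first Chern class of the flat symplectic homology bundle.
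The signature of a surface bundle over a surface is $\pm4$ times that Chern
number, and for each $g\geq 3$ there are bundles of nonzero signature
\cite{m,ho}. So every class in $H^2(\CM_g;\IR)$ vanishes on $\beta$.
\end{proof}

For the second extension, let $\Omega$ be the Teichm\"uller space $\CT$ of
$\Sg_g$, and let $\ell_\gamma$ be the geodesic length function of $\gamma$.
Fix a pants decomposition $P$, with Fenchel--Nielsen coordinates
\[
(\ell,\tau)\colon\CT\longrightarrow\IR_{>0}^{3g-3}\times\IR^{3g-3}.
\]
Here $\tau_i$ is a signed length, measured along the $i$-th curve of $P$
between endpoints of seams (the common perpendiculars of the boundary circles
of a pair of pants). Let
$E=\sum(\ell_i\partial_{\ell_i}+\tau_i\partial_{\tau_i})$ be the radial
vector field.

\begin{lemma} \label{stretch}
For every curve $\gamma$ we have $E\ell_\gamma\leq\ell_\gamma$. Equality
holds on all of $\CT$ if $\gamma\in P$, but not if $\gamma$ crosses a curve
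of $P$.
\end{lemma}

\begin{proof}
Let $k\geq1$. We construct a $k$-Lipschitz map, compatible with the markings,
from the surface $(\ell,\tau)$ to the surface $(k\ell,k\tau)$. Then
$\ell_\gamma(k\ell,k\tau)\leq k\,\ell_\gamma(\ell,\tau)$, and differentiating
at $k=1$ gives the inequality.

We start from Thurston's stretch map \cite{t}. Three mutually tangent
horocycles cut an ideal triangle into a central region and three spikes, each
isometric to $\{0\leq u\leq1,\ v\geq1\}$ in the upper half-plane. Map the
triangle to itself by the identity on the central region and by
$(u,v)\mapsto(u,v^k)$ on the spikes. In a spike this multiplies vertical
lengths by $k$ and horizontal lengths by $v^{1-k}\leq1$. So the map is
$k$-Lipschitz, and it multiplies arclength on each side by $k$.

The interior of a hyperbolic pair of pants $Q$ with boundary lengths
$l_1,l_2,l_3$ is made of two ideal triangles, glued with the shears
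$(l_1+l_2-l_3)/2$, $(l_2+l_3-l_1)/2$ and $(l_3+l_1-l_2)/2$. These are linear
in the $l_i$. The triangle maps therefore fit together, and extend by
continuity to a $k$-Lipschitz map $F$ from $Q$ to the pair of pants $Q_k$
with boundary lengths $kl_i$. It is homotopic to the obvious identification.
It maps a boundary circle of length $l_i$ onto one of length $kl_i$ with
degree one, so it has constant speed $k$ there.

To make $F$ respect the seams, lift it to the universal covers, which are
convex subsets of the hyperbolic plane. The group $\Gamma$ generated by the
reflections in the lifted seams acts on both covers, and the lift commutes
with its index two subgroup $\pi_1(Q)$. Choose a reflection $\rho\in\Gamma$
and let $F'(q)$ be the midpoint of $F(q)$ and $\rho F\rho(q)$. By convexity
of the distance function, $F'$ is $k$-Lipschitz. It still maps boundary lines
to boundary lines with speed $k$. It commutes with all of $\Gamma$, so it
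sends each seam to the corresponding seam.

Apply the resulting map $Q\to Q_k$ to each pair of pants of $P$. On both
sides of the $i$-th curve, it multiplies signed distances from the endpoints
of the seams by $k$. So the maps glue together and turn $\tau_i$ into
$k\tau_i$, as required.

Equality is clear for $\gamma\in P$. If $E\ell_\gamma=\ell_\gamma$ on $\CT$,
then $\ell_\gamma(k\ell,k\tau)=k\,\ell_\gamma(\ell,\tau)$ for all $k>0$. As
$k\to0$, the curve $\gamma$ and all the curves of $P$ become short together.
By the collar lemma $\gamma$ crosses none of them.
\end{proof}

Let $\xi_\gamma$ be the vector field on $\CT$ that twists along $\gamma$ at
unit speed. We choose the direction of twisting, for the $\tau_i$ as well, so
that the time-one map of $V_\gamma=\ell_\gamma\xi_\gamma$ is $t_\gamma$.
Wolpert's formula \cite{w} states that
\[
\omega=\sum d\ell_i\wedge d\tau_i
\]
is the same form for all pants decompositions: it is a fixed multiple of the
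Weil--Petersson form. Consequently $\omega$ is $\CM_g$-invariant. Since every
curve belongs to a pants decomposition, we also have
$\iota_{\xi_\gamma}\omega=-d\ell_\gamma$ for every $\gamma$.

The form
$\theta=\frac12\iota_E\omega=\frac12\sum(\ell_i\,d\tau_i-\tau_i\,d\ell_i)$
satisfies $d\theta=\omega$. Let $\widehat\CM_g$ be the group of pairs
$(f,S)$, with $f\in\CM_g$ and $S$ smooth on $\CT$, that preserve the form
$\alpha=dr+\theta$ on $\CT\times\IR$. The condition is
$f^*\theta-\theta=-dS$. Since $f^*\theta-\theta$ is closed and $\CT$ is
contractible, each $f$ has such an $S$, unique up to a constant. Thus
$\widehat\CM_g$ is a central extension of $\CM_g$ by $\IR$.

\begin{prop} \label{positive}
There are natural lifts $\hat t_\gamma=(t_\gamma,S_\gamma)\in\widehat\CM_g$
with $S_\gamma\geq0$. The function $S_\gamma$ is identically zero if
$\gamma\in P$, but not if $\gamma$ crosses a curve of $P$. Moreover, $\delta$
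is finite on $\widehat\CM_g$.
\end{prop}

\begin{proof}
We have
$\theta(\xi_\gamma)=\frac12\omega(E,\xi_\gamma)=\frac12E\ell_\gamma$. So
Cartan's formula gives
\[
L_{V_\gamma}\theta=-\ell_\gamma\,d\ell_\gamma
+d\bigl(\tfrac12\ell_\gamma\,E\ell_\gamma\bigr)=-d\eta_\gamma,
\qquad\text{where}\quad
\eta_\gamma=\tfrac12\ell_\gamma(\ell_\gamma-E\ell_\gamma).
\]
Hence the vector field $W_\gamma=V_\gamma+\eta_\gamma\partial_r$ preserves
$\alpha$. Its time-one map is a lift $\hat t_\gamma=(t_\gamma,S_\gamma)$,
where $S_\gamma(X)$ is the integral of $\eta_\gamma$ along the trajectory of
$V_\gamma$ from $X$ to $t_\gamma X$. The assertions about $S_\gamma$ now
follow from Lemma \ref{stretch}.

The field $W_\gamma$ is the only lift of $V_\gamma$ to $\CT\times\IR$ with
$\alpha(W_\gamma)=\frac12\ell_\gamma^2$. A pair $(f,S)\in\widehat\CM_g$
preserves $\alpha$, so it carries $W_\gamma$ to $W_{f(\gamma)}$. This proves
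naturality.

Finally, $\CM_g$ is generated by nonseparating twists, and the inverse of
such a twist is a product of right twists, by the chain relation
$(t_{c_1}\cdots t_{c_{2g}})^{4g+2}=1$. So every element of $\widehat\CM_g$ is
some $z^c$ times a product of lifts $\hat t_\gamma$, and then has
$\delta\geq c$.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem \ref{thm2}]
Lemma \ref{lantern}, applied to $\CM_g$ itself, gives
$t_a=[x_1,y_1][x_2,y_2]$.

Form $\widehat\CM_g$ from a pants decomposition $P$ that contains
$a,a_1,a_2,a_3$ and $b_1$. For some $c\in\IR$,
\[
\hat t_{b_1}\hat t_{b_2}\hat t_{b_3}
=z^c\,\hat t_a\hat t_{a_1}\hat t_{a_2}\hat t_{a_3}.
\]
By Proposition \ref{positive}, the function in the pair on the right is the
constant $c$, and the function on the left is at least $S_{b_3}$. Since $b_3$
crosses $b_1\in P$, the function $S_{b_3}$ is positive somewhere. Hence
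$c>0$. Lemmas \ref{lantern} and \ref{sp} now give
\[
[\tilde x_1,\tilde y_1][\tilde x_2,\tilde y_2]=\tilde t_a
\qquad\text{and}\qquad
[\hat x_1,\hat y_1][\hat x_2,\hat y_2]=z^c\,\hat t_a .
\]

Suppose that $t_a=[x,y]$. By Lemma \ref{sp}, the relation
$[x_1,y_1][x_2,y_2][y,x]=1$ holds for lifts to $\widetilde\CM_g$. By
Proposition \ref{h2} it holds for lifts to $\widehat\CM_g$, so
\[
[\hat x,\hat y]=z^c\,\hat t_a .
\]
Every conjugate of this element has the form $z^c\,\hat t_\gamma$, and
$\delta(z^c\,\hat t_\gamma)\geq c>0$. This contradicts Lemma \ref{height}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $g=0$ there are no essential curves. The abelianizations of $\CM_1$ and
$\CM_2$ are $\IZ_{12}$ and $\IZ_{10}$, and in each a nonseparating twist maps
to $1$. An essential separating twist in $\CM_2$ is a product of twelve
nonseparating right twists, so it maps to $2$. Thus for $g\leq2$ no essential
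twist is a product of commutators, and $N(g,h)\neq1$.

Let $g\geq3$. By Theorem \ref{thm2}, an essential twist is not a commutator,
and in particular it is not the identity. This excludes $h=1$ and $h=0$. For
$h\geq2$, append $h-2$ trivial commutators to $t_a=[x_1,y_1][x_2,y_2]$. The
corresponding fibration over $\Sg_h$ is relatively minimal and has one
singular fiber.
\end{proof}

\bigskip
\noindent{\bf Remarks.}

1) The curve $a$ was arbitrary, so the singular fiber may be taken reducible
or irreducible, as in \cite{ko}. The lantern construction and the argument
for $g\leq2$ come from that paper. What is new here, to our knowledge, is the
proof that $t_a$ is not a commutator, through Proposition \ref{positive} and
the sign of $c$.

2) The stretch map is Thurston's \cite{t}. Papadopoulos and Yamada \cite{py}
construct Lipschitz maps between right-angled hexagons that are close to the
maps in Lemma \ref{stretch}. Our use of the radial field was suggested by the
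fact that stretching rescales shear coordinates, in which the
Weil--Petersson form is constant by S\"ozen and Bonahon \cite{sb}.

3) The group $\widehat\CM_g$ is the usual prequantization extension of a
symplectic action. Ordering contact transformations by nonnegative
Hamiltonians is an idea of Eliashberg and Polterovich \cite{ep}, and Lemma
\ref{height} is an argument of Milnor--Wood type. Baykur, Korkmaz and Monden
\cite{bkm} applied the Milnor--Wood inequality to twists about a boundary
component.

\end{document}
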